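\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent{\it Proof:\/}}{\hfill$\Box$\vskip 0.08in}
\newcommand{\Sk}{{\cal S}}
\newcommand{\Li}{{\cal L}}

\begin{document}
\begin{center}
{\LARGE\bf Kauffman bracket skein module of a connected sum
via two parallel spheres}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{0.3in}
{\bf Abstract.}\\
We give a short elementary proof of Przytycki's connected sum theorem for
the Kauffman bracket skein module: the belt trick removes links from a
2-sphere, and a parallel sphere shows that the result is well defined.

\section{The main theorem.}
Throughout, $R$ is a commutative ring with identity and $A\in R$ is a unit.
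Manifolds are smooth and oriented. Links lie in the interior, so we discard
the boundary of a 3-manifold when computing its skein module. It is useful
to list isotopy among the defining relations and to record where each
relation takes place.

\begin{definition}[compare \cite{P-1}]\label{def}
Let $\Li$ be the set of unoriented framed links in a 3-manifold $M$, the
empty one included. Isotopic links are {\em not} identified. For an open
set $W\subset M$, a {\em relation supported in $W$} is an element of the
free module $R\Li$ of one of the following types:
\begin{enumerate}
\item[(i)] $L-h(L)$, where $h$ is the end of an ambient isotopy with compact
support in $W$;
\item[(ii)] $L_+-AL_0-A^{-1}L_\infty$, where the three links differ only
in a ball in $W$, in which they show a crossing, its vertical smoothing and
its horizontal smoothing;
\item[(iii)] $L\sqcup O+(A^2+A^{-2})L$, where $O$ is a trivial framed knot
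in a ball in $W$ disjoint from $L$.
\end{enumerate}
The links may be arbitrary outside $W$. The Kauffman bracket skein module
$\Sk(M)$ is the quotient of $R\Li$ by the relations supported in $M$.
\end{definition}
We call the crossing in (ii) positive. By (ii) and (iii), a positive curl
can be removed at the cost of a factor $-A^3$.

\begin{theorem}[Przytycki \cite{P-2}]\label{main}
If $A^k-1$ is a unit of $R$ for every $k>0$, then for all oriented
3-manifolds $M_1$ and $M_2$,
$$\Sk(M_1\#M_2)\cong\Sk(M_1)\otimes_R\Sk(M_2).$$
\end{theorem}
This covers $R=\mathbb{Q}(A)$, and $R=\mathbb{C}$ when $A$ is not a root
of unity.

The difficult half of the theorem is the injectivity of the natural map
from right to left. In \cite{P-2} it is obtained from a handle decomposition,
a basis for the skein module of a handlebody, and an analysis of all handle
slidings. For generic parameters, Gunningham, Jordan and Safronov
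\cite[Corollary 2]{GJS} gave another proof, based on Walker's gluing theorem
for skein categories. The proof below needs no handles, bases, Jones--Wenzl
idempotents or gluing theorem. Its only outside ingredients are general
position, isotopy extension, and $\pi_1(SO(3))=\mathbb{Z}/2$.

\section{Basic properties of skein modules}
All maps in this section are induced by inclusions. Isotopic embeddings
induce the same map of skein modules, so an embedding isotopic to a
diffeomorphism induces an isomorphism. The following standard facts hold
for any $R$ and $A$.

\begin{proposition}\label{basic}
\begin{enumerate}
\item[(1)] If $M=W_1\cup W_2$ with $W_1,W_2$ open, then every relation is a
sum of relations each supported in $W_1$ or in $W_2$.
\item[(2)] $\Sk(M_1\sqcup M_2)=\Sk(M_1)\otimes\Sk(M_2)$, and
$\Sk(M-B)\to\Sk(M)$ is an isomorphism for a closed ball $B$ in the interior
of $M$.
\item[(3)] If $\Sigma_1,\Sigma_2$ are disjoint parallel 2-spheres in $M$,
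then $\Sk(M-\Sigma_1-\Sigma_2)\to\Sk(M-\Sigma_i)$ is an isomorphism for
$i=1,2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For type (i) this is the usual fragmentation of an isotopy (compare
\cite{PS}). Let the isotopy be generated by a time-dependent vector field
$X_u$ supported in a compact set $Z$. Take a function $\chi$ with compact
support in $W_1$ and equal to $1$ near $Z-W_2$. On a short time interval,
the flows $f_u$ of $X_u$ and $g_u$ of $\chi X_u$ agree near $Z-W_2$ and
outside $Z$. Thus $f_u=g_u\circ(g_u^{-1}f_u)$, with factors supported in
$W_1$ and $W_2$ respectively. Finitely many such intervals express $L-h(L)$
as a telescoping sum of the required kind. For types (ii) and (iii), shrink
the ball into $W_1$ or $W_2$ by an ambient isotopy. This changes the relation
by multiples of relations of type (i).

(2) A link in $M_1\sqcup M_2$ is a pair of links, and by (1) it suffices to
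impose relations in one member of the pair at a time. This describes the
tensor product. Next, up to isotopy of embeddings, removing $B$ is the same
as removing its center. Links and isotopies of links miss a point in general
position, and the ball of a relation can be moved off it.

(3) Let $C\cong S^2\times[0,1]$ be the closed region between the spheres,
and consider
$$\Sk(M-C)\longrightarrow\Sk(M-\Sigma_1-\Sigma_2)\longrightarrow
\Sk(M-\Sigma_i).$$
The composite is an isomorphism, since $M-C\to M-\Sigma_i$ is isotopic to a
diffeomorphism. The first map is onto: a link in the interior of $C$ misses
some segment $\{p\}\times(0,1)$, so it lies in a copy of $\mathbb{R}^3$,
where resolving a diagram turns it into a multiple of the empty link.
Hence both maps are isomorphisms.
\end{proof}

\section{Outline of the proof of the main theorem.}
\begin{enumerate}
\item[1.] Working inside a collar of a sphere $\Sigma$, we rewrite any link
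$L$ as a combination $r(L)$ of links that miss $\Sigma$. The rewriting
involves choices, which we do not attempt to compare.
\item[2.] The map $r$ automatically respects relations supported away from
the collar.
\item[3.] Rewritings at two parallel spheres with disjoint collars commute,
and therefore give the same answer. Every relation is a sum of relations
that avoid one collar or the other. So $r$ respects all relations, and it
is inverse to $\Sk(M-\Sigma)\to\Sk(M)$.
\end{enumerate}
The idea behind step 1, lowering the intersection number with a sphere after
dividing by some $A^k-1$, is that of \cite{HP} and
\cite[Proposition 5.1]{P-2}. A version using Jones--Wenzl idempotents and
the light bulb trick is \cite[Lemma 1]{BFK}. We use Dirac's belt trick
because the coefficient is then found by counting crossings.

Our contribution is the use of steps 2 and 3 to prove injectivity. Its
closest precedent is the algebraic argument of \cite[Section 1.2]{GJS}, which
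also derives an isomorphism from a spanning property. Comparing two disjoint
cuts is a familiar device in the theory of modified traces
\cite[Section 3]{CGP}, and maps that cut skeins along a sphere by means of
dual bases appear in \cite{CGHP}.

\section{Belt trick lemma.}
In this section and the next, $A^k-1$ is a unit for all $k>0$. Let
$Y=S^2\times(-1,1)$ and $\Sigma=S^2\times\{0\}$. A {\em tangle} is a framed
1-submanifold of $Y$ that is closed as a subset of $Y$. We write $\equiv$
for equality modulo relations of types (i)--(iii) between tangles. These
relations have compact support in $Y$, so they leave the ends of a tangle
untouched.

\begin{lemma}\label{belt}
Every tangle $T$ satisfies $T\equiv\sum_k c_kT_k$, a finite sum in which
$c_k\in R$ and the $T_k$ miss $\Sigma$ and agree with $T$ outside a compact
set.
\end{lemma}

\begin{proof}
Some level sphere $S^2\times\{t\}$ meets $T$ transversally, say in $n$
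points. We use induction on $n$. After a vertical isotopy this sphere is
$\Sigma$, which settles the case $n=0$. Let $n>0$. After a further isotopy,
$T$ meets a thin layer $S^2\times[-\epsilon,\epsilon]$ in $n$ vertical
strands, standing in a row near the north pole, with blackboard framing.

Rotate the level spheres about the polar axis, through an angle that runs
from $0$ to $4\pi$ across the layer. This loop of rotations is
null-homotopic in $SO(3)$. A null-homotopy $g_u(t)$ gives an isotopy
$(p,t)\mapsto(g_u(t)p,t)$ supported in the layer. Hence $T\equiv T'$,
where $T'$ is $T$ with two full twists inserted in the band of $n$ strands.
We choose the sense of rotation so that the twists are positive.

A full twist of the band consists of a braid with $n(n-1)$ positive crossings
and one positive curl on each strand. Remove the $2n$ curls of $T'$ and
resolve its $2n(n-1)$ braid crossings, drawn at distinct heights. The state
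in which all smoothings are vertical is $T$, with coefficient
$$(-A^3)^{2n}A^{2n(n-1)}=A^{2n(n+2)}.$$
Every other state has a horizontal smoothing, and the level sphere passing
between its two arcs meets that state transversally in $n-2$ points.
Therefore
$$\bigl(1-A^{2n(n+2)}\bigr)\,T\ \equiv\
\mbox{a linear combination of such states}$$
(for $n=1$ the right side is $0$). Divide by the unit on the left and apply
the inductive hypothesis.
\end{proof}

Now let $Y$ be a collar of a sphere $\Sigma\subset M$. For each tangle $T$
fix one expression as in Lemma \ref{belt}, choosing $T$ itself if $T$
misses $\Sigma$. Define a linear map $r:R\Li\to R\Li$ by
$$r(L)=\sum_k c_k\,\bigl((L-Y)\cup T_k\bigr),\qquad
\mbox{where } T=L\cap Y .$$
It fixes the links that miss $\Sigma$, and it has two further properties.
\begin{enumerate}
\item[(a)] {\em If an open set $U\subset M$ contains $Y$ and $L$, then
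$r(L)$ is a combination of links in $U-\Sigma$, and $r(L)=L$ in $\Sk(U)$.}
Indeed, the rewriting takes place inside $Y$.
\item[(b)] {\em If $x$ is a relation supported in $M-\overline{Y}$, then
$r(x)=0$ in $\Sk(M-\Sigma)$.} Indeed, all links in $x$ meet $Y$ in the
same tangle $T$, and replacing $T$ by $T_k$ turns $x$ into a relation in
$M-\Sigma$.
\end{enumerate}

\section{Proof of the main theorem}
\begin{theorem}\label{sphere}
For any 2-sphere $\Sigma$ embedded in the interior of $M$, the inclusion
induces an isomorphism $j_*:\Sk(M-\Sigma)\to\Sk(M)$.
\end{theorem}

\begin{proof}
Put $\Sigma_1=\Sigma$ and let $\Sigma_2$ be a parallel copy. Choose collars
$Y_1,Y_2$ of these spheres with disjoint closures, and let $r_1,r_2$ be the
corresponding maps. Each $r_i$ depends on, and changes, only the part of a
link in $Y_i$. Hence $r_1r_2=r_2r_1$.

For $x\in R\Li$, the element $r_1r_2(x)=r_2r_1(x)$ defines a class in
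$\Sk(M-\Sigma_1-\Sigma_2)$. By (a), its image in $\Sk(M-\Sigma_1)$ is
$r_1(x)$, and its image in $\Sk(M-\Sigma_2)$ is $r_2(x)$. Both maps are
isomorphisms by Proposition \ref{basic}(3), so
$$r_1(x)=0\ \mbox{ in }\Sk(M-\Sigma_1)\quad\Longleftrightarrow\quad
r_2(x)=0\ \mbox{ in }\Sk(M-\Sigma_2).$$
By (b), the left side holds for relations supported in $M-\overline{Y}_1$,
and the right side for relations supported in $M-\overline{Y}_2$. These two
open sets cover $M$, so by Proposition \ref{basic}(1) the left side holds
for every relation. Thus $r_1$ descends to a map
$\psi:\Sk(M)\to\Sk(M-\Sigma)$. We have $j_*\psi=\mathrm{id}$ by (a), and
$\psi j_*=\mathrm{id}$ because $r_1$ fixes the links that miss $\Sigma$.
\end{proof}

\noindent{\it Proof of Theorem \ref{main}:\/}
The complement of the connecting sphere in $M_1\#M_2$ is
$(M_1-B_1)\sqcup(M_2-B_2)$, where $B_1,B_2$ are closed balls. Apply
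Theorem \ref{sphere} and Proposition \ref{basic}(2).\hfill$\Box$\vskip 0.08in

The sphere in Theorem \ref{sphere} need not separate $M$. We also recover
the disk version of the theorem, \cite[Theorem 6.3]{P-2}.

\begin{corollary}
Let $D\subset M$ be a properly embedded disk, and let $M'$ be $M$ with a
2-handle attached along $\partial D$. Then $\Sk(M-D)\to\Sk(M')$ is an
isomorphism.
\end{corollary}

\begin{proof}
The disk $D$ and the core of the handle form a sphere $\Sigma$. Cutting $M'$
along $\Sigma$ and capping off with two balls gives $M$ cut along $D$, with
two balls attached along boundary disks. Attaching these does not change the
skein module, so $\Sk(M-D)\to\Sk(M'-\Sigma)$ is an isomorphism by
Proposition \ref{basic}(2). Now use Theorem \ref{sphere}.
\end{proof}

\section{Generalizations and remarks.}
The proof of Theorem \ref{sphere} does not depend on the form of the
Kauffman bracket relations. It applies to any skein module defined by local
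relations in balls, provided that the skein module of $S^2\times(0,1)$ is
spanned by the empty link and that the conclusion of Lemma \ref{belt} holds.
Thus, for such a module, injectivity is a formal consequence of a local form
of surjectivity. For the Homflypt skein module, the connected sum theorem
was proved along the lines of \cite{P-2} by Gilmer and Zhong \cite{GZ}.

The hypothesis on $A^k-1$ was used only for the division in
Lemma \ref{belt}. Over $\mathbb{Z}[A^{\pm1}]$ that division is impossible
and Theorem \ref{main} fails. The presentation over this ring announced in
\cite[Theorem 7.1]{P-2} for connected sums of handlebodies was disproved in
\cite{BP}, and the case of two solid tori was settled in \cite{BLP}.

\begin{thebibliography}{CGHP}
\bibitem[BLP]{BLP} R.~P.~Bakshi, T.~T.~Q.~L\^e, J.~H.~Przytycki,
Kauffman bracket skein module of the connected sum of two solid tori,
arXiv:2604.09971.
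\bibitem[BP]{BP} R.~P.~Bakshi, J.~H.~Przytycki, Kauffman bracket skein
module of the connected sum of handlebodies: a counterexample,
arXiv:2005.07750.
\bibitem[BFK]{BFK} D.~Bullock, C.~Frohman, J.~Kania-Bartoszy\'nska,
The Yang--Mills measure in the Kauffman bracket skein module,
{\it Comment. Math. Helv.} 78 (2003), 1--17.
\bibitem[CGHP]{CGHP} F.~Costantino, N.~Geer, B.~Ha\"\i oun,
B.~Patureau-Mirand, Skein (3+1)-TQFTs from non-semisimple ribbon categories,
arXiv:2306.03225.
\bibitem[CGP]{CGP} F.~Costantino, N.~Geer, B.~Patureau-Mirand,
Admissible skein modules, arXiv:2302.04493.
\bibitem[GZ]{GZ} P.~M.~Gilmer, J.~K.~Zhong, The Homflypt skein module of a
connected sum of 3-manifolds, {\it Algebr. Geom. Topol.} 1 (2001), 605--625.
\bibitem[GJS]{GJS} S.~Gunningham, D.~Jordan, P.~Safronov, The finiteness
conjecture for skein modules, {\it Invent. Math.} 232 (2023), 301--363;
arXiv:1908.05233.
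\bibitem[HP]{HP} J.~Hoste, J.~H.~Przytycki, The Kauffman bracket skein
module of $S^1\times S^2$, {\it Math. Z.} 220 (1995), 65--73.
\bibitem[PS]{PS} J.~Palis, S.~Smale, Structural stability theorems,
{\it Proc. Sympos. Pure Math.} 14 (1970), 223--231.
\bibitem[P-1]{P-1} J.~H.~Przytycki, Skein modules of 3-manifolds,
{\it Bull. Polish Acad. Sci. Math.} 39 (1991), 91--100.
\bibitem[P-2]{P-2} J.~H.~Przytycki, Kauffman bracket skein module of a
connected sum of 3-manifolds, {\it Manuscripta Math.} 101 (2000), 199--207;
arXiv:math/9911120.
\end{thebibliography}
\end{document}
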